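\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bl}{\mathbf l}
\newcommand{\e}{\mathbf e}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}
\newcommand{\I}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\X}{\mathbf X}
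\newcommand{\Y}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\title{Linear Symmetries of the Unsquared Measurement Variety\\ of an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unsquared measurement variety $L_{d,G}$ records the edge lengths of a graph $G$ over all placements of its vertices in $d$ dimensions. Gkioulekas, Gortler, Theran and Zickler found its linear automorphisms when $G$ is complete. We study linear isomorphisms $L_{d,G}\to L_{d,H}$ for arbitrary graphs, after reducing to graphs whose rigidity matroid is connected. For $d\ge3$, every isomorphism just permutes and rescales coordinates. For $d\le2$, we list all of the isomorphisms. The only ones that mix coordinates are planar, and come from Regge symmetries of $4$-cycles that are also edge cuts. It follows that the theorem for complete graphs holds for all globally rigid graphs in dimension $d\ge2$, with $K_4$ in the plane still the only exception. No computer calculation is used.
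\end{abstract}

\section{Introduction}\label{sec:intro}

Place the vertices of a graph $G$ with $N$ edges in $\RR^d$, and list the squared lengths of the edges. As the configuration varies, these lists fill out a subset of $\RR^N$. Its Zariski closure in $\CC^N$ is the \defn{squared measurement variety} $M_{d,G}$. The symmetries of this variety control what can be recovered from unlabeled distances. Boutin and Kemper~\cite{BK} showed that, for a complete graph on $n\ge d+2$ vertices, the only coordinate permutations preserving $M_{d,G}$ come from relabeling the vertices. Gortler, Theran and Thurston~\cite{GTT} extended this to globally rigid graphs in dimension $d\ge2$. Garamv\"olgyi and Jord\'an~\cite{GJ} analyzed the plane in detail, and Garamv\"olgyi, Gortler and Jord\'an~\cite{GGJ} showed that, for globally rigid graphs, the number of vertices need not be known in advance.

The length of a path is a sum of unsquared edge lengths. Unlabeled path measurements~\cite{tri} therefore lead to the \defn{unsquared measurement variety} $L_{d,G}$, the preimage of $M_{d,G}$ under coordinatewise squaring, and to general linear maps in place of permutations. A \defn{linear isomorphism} $L_{d,G}\to L_{d,H}$ is a non-singular linear map between the ambient spaces that carries the first variety onto the second.

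Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ} determined the linear automorphisms of $L_{d,K_n}$ for $n\ge d+2$. Unless $(d,n)=(2,4)$, each one is a scalar multiple of a vertex relabeling followed by sign changes. The exception is caused by the symmetry of Regge~\cite{regge,roberts},
\begin{equation}\label{eq:regge}\tag{$\star$}
l_{13}\mapsto l_{13},\qquad l_{24}\mapsto l_{24},\qquad
l_e\mapsto \tfrac12(l_{12}+l_{23}+l_{34}+l_{14})-l_e\quad\text{for the other four edges},
\end{equation}
which leaves the Cayley--Menger determinant of four points unchanged. With the help of a computer, they showed that the automorphism group of $L_{2,K_4}$ is generated by scalars and a Weyl group of type $D_6$.

Their proofs use the many $K_{d+2}$ subgraphs of $K_n$, and an explicit description of the singular locus. Neither is available for other graphs, and we know of no earlier result on this problem beyond the complete case. Our first main result replaces completeness by global rigidity, and allows the target graph to be arbitrary.

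\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $G$ be globally rigid in $\RR^d$ with at least $d+2$ vertices. If $d=1$, assume that $G$ is $3$-connected or is $K_3$. If $d=2$, assume that $G\ne K_4$. Then, for any graph $H$, every linear isomorphism $L_{d,G}\to L_{d,H}$ is a scalar multiple of a signed permutation induced by a graph isomorphism $G\to H$.
\end{theorem}

The case $G=H=K_n$ is~\cite[Theorem 1.1]{GGTZ}. We deduce Theorem~\ref{thm:main} from a result that makes no rigidity assumption. The variety $L_{d,G}$ is a product over the connected components of the rigidity matroid $\cR_d(G)$, and linear isomorphisms respect this product (Proposition~\ref{prop:reduce}). So the problem for all graphs comes down to \defn{$\cR_d$-connected} graphs, those with at least two edges and a connected matroid. We need some definitions.

\begin{definition}\label{def:intro}
A \defn{generalized permutation} is the product of an invertible diagonal matrix and a permutation matrix. A \defn{cycle isomorphism} is a bijection $E(G)\to E(H)$ under which the cycles of $G$ correspond exactly to the cycles of $H$.

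A \defn{Regge cycle} of an $\cR_2$-connected graph is a $4$-cycle $F$ whose edges also form an edge cut. For a vector $\eps$ with entries $\pm1$ on a Regge cycle and $0$ elsewhere, the map
\[
\rho_\eps(\bl):=\bl-\tfrac12\ip{\eps}{\bl}\,\eps
\]
is a \defn{Regge reflection}. Up to sign changes, it applies \eqref{eq:regge} to $F$ and fixes all other lengths.
\end{definition}

\begin{theorem}\label{thm:main2}
Let $G$ and $H$ be $\cR_d$-connected, and let $\A:L_{d,G}\to L_{d,H}$ be a linear isomorphism.
\begin{enumerate}[(a)]
\item If $d\ne2$, then $\A$ is a generalized permutation.
\item If $d=2$, then every Regge reflection of $G$ preserves $L_{2,G}$, and $\A$ is a product of such reflections followed by a generalized permutation.
\item If $d\le2$, or if $G$ is globally rigid in $\RR^d$, then the generalized permutations carrying $L_{d,G}$ onto $L_{d,H}$ are exactly the non-zero scalar multiples of signed cycle isomorphisms.
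\end{enumerate}
\end{theorem}

This is a complete classification on the line and in the plane. In the plane we can also count. Write $\Aut(L_{2,G})$ for the group of linear automorphisms, and $\PP\Aut(L_{2,G})$ for its quotient by scalars.

\begin{theorem}\label{thm:main3}
Let $G\ne K_4$ be $\cR_2$-connected, with $N$ edges, $k$ Regge cycles, and $a$ cycle isomorphisms to itself. Then
\[
|\PP\Aut(L_{2,G})|=2^{N-1}\cdot3^k\cdot a.
\]
For $G=K_4$ the factor $3^k$ is replaced by $15$, and $\Aut(L_{2,K_4})=\CC^\times\cdot W(D_6)$.
\end{theorem}

For example, if several copies of $K_4$ are glued along one common edge, each copy contributes a Regge cycle. The statement about $K_4$ is from~\cite{GGTZ}; our contribution to it is a proof by hand. The link between Regge symmetries and $W(D_6)$ is older; see~\cite{DL}, and the accounts in~\cite{KKPR,patterson}.

\begin{remark}
When $d\ge3$ and $G$ is not globally rigid, we do not determine which generalized permutations occur. That is a question about the squared variety, and it contains the unresolved problem of characterizing fully reconstructible graphs~\cite{GGJ,BG}. Its answer must differ from part (c), since there is a $3$-connected, $\cR_3$-connected graph that is not determined, with its edge labels, by its squared variety~\cite[Example 4.6]{GGJ}.
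\end{remark}

The heart of the proof is a classification of the reflections that preserve $L_{d,G}$ (Theorem~\ref{thm:refl}). We show that the automorphism group is finite up to scale. An argument with algebraic integers then shows that a reflection involves at most four edges. Comparing equilibrium stresses before and after the reflection shows that, apart from a sign change, this is impossible unless $2d\le4$. Appendix~\ref{sec:paths} gives an application to unlabeled path lengths.

\section{Measurement Varieties}\label{sec:var}

We first fix notation and collect what we need from rigidity theory. Our conventions about generic points are in Appendix~\ref{sec:ag}.

\begin{definition}
Graphs $G=(V,E)$ are finite and simple, and have no isolated vertices. We set $n:=|V|$, $N:=|E|$ and $C:=\binom{d+1}2$, and orient the edges arbitrarily. For a function $x$ on $V$ and an edge $e=ij$, we write $x_e:=x_i-x_j$. The standard bilinear form, without conjugation, is $\ip\cdot\cdot$.

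A \defn{configuration} is a map $\p:V\to\CC^d$. Its squared measurement is $m_G(\p):=(\ip{\p_e}{\p_e})_{e\in E}$. The Zariski closure of the image of $m_G$ is the irreducible variety $M_{d,G}$. We put $L_{d,G}:=s^{-1}(M_{d,G})$, where $s$ squares each coordinate of $\CC^E$.

A \defn{sign matrix} is a diagonal matrix with diagonal entries $\pm1$. The \defn{coordinate flip} $\sigma_e$ negates only the coordinate $e$. All of these preserve $L_{d,G}$.
\end{definition}

\begin{definition}
For generic $\p$, the tangent space of $M_{d,G}$ at $m_G(\p)$ is
\[
T_G(\p):=\{(\ip{\p_e}{\bu_e})_{e\in E} : \bu\in(\CC^d)^V\}.
\]
The graph is \defn{rigid} if $T_G(\p)$ has dimension $dn-C$ (for $n\ge d+1$). It is \defn{globally rigid} if every generic real configuration is determined up to congruence by its labeled edge lengths.

A \defn{stress} of $\p$ is a vector $\omega$ orthogonal to $T_G(\p)$. Equivalently, $\sum_j\omega_{ij}(\p_i-\p_j)=0$ at every vertex $i$. Its \defn{stress matrix} is the symmetric matrix $\Omega$ with $(\Omega x)_i=\sum_j\omega_{ij}(x_i-x_j)$. The \defn{shared stress kernel} $K_G(\p)\subseteq\CC^V$ is the intersection of the kernels of all of these matrices. It contains the affine functions of $\p$.

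The \defn{rigidity matroid} $\cR_d(G)$ has as its circuits the minimal supports of non-zero stresses of a generic $\p$. Equivalently, $F\subseteq E$ is independent when $M_{d,G}$ projects dominantly to $\CC^F$. A \defn{bridge} is an edge that lies in no circuit. Two edges lie in the same \defn{component} when some circuit contains both.
\end{definition}

A graph is $\cR_1$-connected exactly when it is $2$-connected. We will use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[(a)]
\item Let $G$ be globally rigid in $\RR^d$ with $n\ge d+2$. Then $G$ is rigid and $(d+1)$-connected~\cite{hen}, and $\cR_d$-connected~\cite{GGJ}. For generic $\p$, the space $K_G(\p)$ consists of the affine functions of $\p$~\cite{GHT} (see~\cite[Section 2]{GTT} for complex $\p$).
\item Let $G$ be $\cR_2$-connected. Then $G$ is rigid and $2$-connected, with $n\ge4$. If $G$ is $3$-connected, it is globally rigid. Otherwise $G$ is the union of two smaller induced subgraphs with exactly two common vertices $i,j$. Adding the edge $ij$ to both, if it is absent, gives $\cR_2$-connected graphs $G'$ and $G''$~\cite{JJ} (see also~\cite[Section 3]{JT}).
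\item (Whitney; see~\cite[Section 5.3]{oxley}.) Every cycle isomorphism arises from a sequence of vertex identifications, cleavings at cut vertices and twists at $2$-separations, followed by a graph isomorphism. If $G$ is $3$-connected, it is induced by a graph isomorphism.
\end{enumerate}
\end{theorem}

An $\cR_2$-connected graph is also $3$-edge-connected, and so has at least six edges. Indeed, adding the equilibrium conditions over one side of a cut shows that a stress vanishes on any cut with at most two edges.

The next theorem collects the basic properties of $L_{d,G}$. For complete graphs, part (b) is in~\cite{GGTZ}.

\begin{theorem}\label{thm:L}
\leavevmode
\begin{enumerate}[(a)]
\item Let $B$ be the set of bridges of $\cR_d(G)$, and let $G_1,\dots,G_k$ be the graphs formed by its other components. Then $L_{d,G}=\CC^B\times L_{d,G_1}\times\dots\times L_{d,G_k}$.
\item If $d\ge2$, then $L_{d,G}$ is irreducible, of the same dimension as $M_{d,G}$.
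\item Let $\p$ be generic and let $s(\bl)=m_G(\p)$. Then $\bl$ is a smooth point of $L_{d,G}$. The conormal vectors at $\bl$ are the vectors $(\omega_el_e)_{e\in E}$, where $\omega$ is a stress of $\p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The variety $M_{d,G}$ lies in $\CC^B\times\prod_iM_{d,G_i}$. Both are irreducible, and their dimensions agree because matroid rank adds over components. So they are equal, and we take preimages under $s$.

(b) Write $M:=M_{d,G}$. For $d\ge2$ the polynomials $m_e=\ip{\p_e}{\p_e}$ are squarefree and pairwise coprime. Hence no non-empty product of distinct $m_e$ is a square in $\CC(\p)$, or in its subfield $\CC(M)$. By Kummer theory, $\CC(M)[l_e:e\in E]/(l_e^2-m_e)$ is a field. The ring $\CC[M][l_e:e\in E]/(l_e^2-m_e)$ is a finite free $\CC[M]$-module. So it embeds in this field and is a domain.

(c) No coordinate of $\bl$ vanishes. So $s$ is a local biholomorphism at $\bl$, with differential $\operatorname{diag}(2l_e)$.
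\end{proof}

For $d=1$, let $U_G:=\{(x_e)_{e\in E}:x\in\CC^V\}$ be the \defn{cut space} and $Z_G:=U_G^\perp$ the \defn{cycle space}. Then $M_{1,G}=s(U_G)$. The irreducible components of $L_{1,G}$ are the subspaces $\bS U_G$, with $\bS$ a sign matrix.

Finally, if $\Delta$ is diagonal and $\bP$ is a permutation, then $s\circ\Delta\bP=\Delta^2\bP\circ s$. So, as in~\cite{GGTZ},
\begin{equation}\label{eq:LtoM}
\Delta\bP\,L_{d,G}=L_{d,H}\quad\Longleftrightarrow\quad\Delta^2\bP\,M_{d,G}=M_{d,H}.
\end{equation}

\section{Isomorphisms of $M_{d,G}$}\label{sec:M}

This section deals with generalized permutations. By \eqref{eq:LtoM}, the following theorem is equivalent to Theorem~\ref{thm:main2}(c).

\begin{theorem}\label{thm:M}
Let $G$ be $\cR_d$-connected, and suppose that $d\le2$ or that $G$ is globally rigid in $\RR^d$. A generalized permutation carries $M_{d,G}$ onto $M_{d,H}$ if and only if it is a non-zero scalar multiple of a cycle isomorphism.
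\end{theorem}

For ordinary permutations, results of this kind are proved in~\cite{GTT,GJ,GGJ}. We must also control the diagonal factor, so we give a full proof. The plan is that of~\cite{GTT}: recognize $M_{1,G}$ from the Gauss fibers of $M_{d,G}$, and then argue on the line. We use an infinitesimal form of their criterion.

\subsection{Focal points}

Let $\p$ be generic. The second fundamental form of $M_{d,G}$ at $m_G(\p)$ sends the tangent vectors given by $\bu$ and $\bu'$ to the class of $(\ip{\bu_e}{\bu'_e})_e$ modulo $T_G(\p)$, up to a constant factor. Pairing with stresses shows that the kernel of this form is
\[
\Phi_G(\p):=\{(\ip{\p_e}{\bu_e})_e:\text{each coordinate function of $\bu$ lies in }K_G(\p)\}.
\]
Near $m_G(\p)$, these kernels form a holomorphic vector bundle on $M_{d,G}$.

\begin{definition}
Let $z\in\Phi_G(\p)$, and extend $z$ to a local holomorphic section $\tilde z$ of this bundle. Let $\Psi(z)\subseteq\CC^E$ be the span of $\Phi_G(\p)$ and all first derivatives of $\tilde z$ at $m_G(\p)$. We call $z$ \defn{focal} if $\Psi(z)\ne T_G(\p)$.
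\end{definition}

A section that vanishes at a point has its first derivatives there in the fiber. So $\Psi(z)$ does not depend on $\tilde z$. For the same reason, we may compute it with a section of the pullback of the bundle under any submersion, such as $m_G$. The kernel and its focal points depend only on the embedded variety, so linear isomorphisms preserve them.

For a symmetric $d\times d$ matrix $\X$, put $\X[\p]:=(\ip{\p_e}{\X\p_e})_e$. This vector lies in $\Phi_G(\p)$.

\begin{lemma}\label{lem:focal}
For any graph $G$, we have $\Psi(\X[\p])\subseteq T_G(\p)$, with equality when $\X$ is non-singular. If $G$ is globally rigid with $n\ge d+2$, then $\X\mapsto\X[\p]$ is a bijection onto $\Phi_G(\p)$, and $\X[\p]$ is focal whenever $\X$ is singular.
\end{lemma}

\begin{proof}
Differentiating the section $\p\mapsto\X[\p]$ gives
\[
\Psi(\X[\p])=\Phi_G(\p)+\{(\ip{\p_e}{\X\bu_e})_e:\bu\in(\CC^d)^V\}.
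\]
This proves the first statement.

Now let $G$ be globally rigid. Surjectivity follows from Theorem~\ref{thm:known}(a). If $\X[\p]=0$, then $\X\p$ is an infinitesimal flex of $\p$. By rigidity $\X$ is skew-symmetric, so $\X=0$. Thus $\dim\Phi_G(\p)=C$.

If $\X$ has rank $r<d$, write $\X=\sum_{a=1}^r\xi_a\xi_a^\top$. The vector $(\ip{\p_e}{\X\bu_e})_e$ depends only on the $r$ functions $\ip{\xi_a}{\bu}$ on $V$. It lies in $\Phi_G(\p)$ when these are affine functions of $\p$. Hence
\[
\dim\Psi(\X[\p])\le C+r(n-d-1)<C+d(n-d-1)=dn-C.\qedhere
\]
\end{proof}

In the plane we pass to all $\cR_2$-connected graphs by cutting along $2$-separations. The first step of the next proof is a case of the gluing results for stress kernels in~\cite{gar}.

\begin{lemma}\label{lem:pieces}
Let $G$ be as in Theorem~\ref{thm:M}, with $d\ge2$, and let $\p$ be generic. There are finitely many linear maps $z\mapsto\X_\nu(z)$ from $\Phi_G(\p)$ to symmetric $d\times d$ matrices with the following properties.
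\begin{enumerate}[(i)]
\item If some $\X_\nu(z)$ is singular, then $z$ is focal.
\item If every $\X_\nu(z)$ has rank at most one, then $z\in M_{1,G}$.
\end{enumerate}
If $G$ is globally rigid, one map suffices, namely the inverse of $\X\mapsto\X[\p]$.
\end{lemma}

\begin{proof}
The globally rigid case is Lemma~\ref{lem:focal}, so let $d=2$. Split $G$ into $G'$ and $G''$ as in Theorem~\ref{thm:known}(b), and continue until only globally rigid graphs $G_\nu$ remain. Call these the pieces. Their union $\hat G$ contains $G$ and has the same vertices. It is built from the pieces by repeatedly gluing two graphs along a single edge.

We claim that each $x\in K_G(\p)$ restricts to an affine function of $\p$ on every piece. By induction and Theorem~\ref{thm:known}(a), it is enough to show that $x$ restricts to an element of $K_{G'}(\p)$. Let $\omega'$ be a stress on $G'$. Since $ij$ is not a bridge of $G''$, there is a stress $\omega''$ on $G''$ with $\omega''_{ij}=-\omega'_{ij}$. Then $\omega'+\omega''$ is a stress on $G$. So $\Omega'x=-\Omega''x$, and this vector is supported on $\{i,j\}$. It is also orthogonal to all affine functions of $\p$. As $\p_i\ne\p_j$, it is zero. This proves the claim.

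Because $G$ is rigid, forgetting the new edges is a bijection $T_{\hat G}(\p)\to T_G(\p)$. Let $\hat z$ be the preimage of $z\in\Phi_G(\p)$. By the claim, the restriction of $\hat z$ to $G_\nu$ lies in $\Phi_{G_\nu}(\p)$. We define $\X_\nu(z)$ by writing this restriction as $\X_\nu(z)[\p]$.

Under the hypothesis of (ii), $\hat z$ is the squared measurement of a one-dimensional configuration on each piece. Two such configurations that give an edge the same squared length agree on its ends, after a reflection and a translation. So they can be glued, which proves (ii).

Similarly, a vector that restricts to an element of $T_{G_\nu}(\p)$ on every piece lies in $T_{\hat G}(\p)$. Indeed, two velocity fields that give an edge the same value of $\ip{\p_e}{\bu_e}$ agree on its ends, after an infinitesimal isometry is added to one.

Now extend $z$ to a local section of $\Phi_G$, and lift it to a section of $T_{\hat G}$. On each piece the lift is a section of $\Phi_{G_\nu}$, since this holds at generic configurations and these are dense. Let $\hat\Psi$ be spanned by the lift of $\Phi_G(\p)$ and the first derivatives of the lifted section. Then $\hat\Psi$ projects onto $\Psi(z)$. Its restriction to $G_\nu$ lies in $\Psi(\X_\nu(z)[\p])\subseteq T_{G_\nu}(\p)$. Hence $\hat\Psi\subseteq T_{\hat G}(\p)$. If $z$ is not focal, then $\hat\Psi=T_{\hat G}(\p)$, which restricts onto $T_{G_\nu}(\p)$. By Lemma~\ref{lem:focal}, each $\X_\nu(z)$ is then non-singular. This proves (i).
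\end{proof}

\subsection{Proof of Theorem~\ref{thm:M}}

Each operation in Theorem~\ref{thm:known}(c) changes the cut space only by a sign matrix. The variety $M_{d,G}$ is the closure of the set of sums of $d$ elements of $s(U_G)$. So cycle isomorphisms and their multiples do carry $M_{d,G}$ onto $M_{d,H}$.

For the converse, identify the two edge sets through the permutation. Then $M_{d,G}=\D M_{d,H}$ with $\D$ diagonal. In particular the two rigidity matroids agree, so $H$ is $\cR_d$-connected. We first show that
\begin{equation}\label{eq:M1}
M_{1,G}=\D M_{1,H}.
\end{equation}

We may assume $d\ge2$. Choose generic $\p$ and $\q$ with $m_G(\p)=\D m_H(\q)$. Then $\Phi_G(\p)=\D\Phi_H(\q)$, and focal points correspond. Consider the linear maps
\[
\theta_\nu(\Y):=\X_\nu(\D\,\Y[\q])
\]
on symmetric $d\times d$ matrices. If $\Y$ is non-singular, then $\Y[\q]$ is not focal (Lemma~\ref{lem:focal}), so $\theta_\nu(\Y)$ is non-singular (Lemma~\ref{lem:pieces}). Thus $\det\theta_\nu(\Y)$ is a form of degree $d$ that vanishes only where the irreducible form $\det\Y$ does. So it is a non-zero constant times $\det\Y$.

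No non-zero translation preserves the determinant, so $\theta_\nu$ is bijective. It preserves rank, because the corank of a matrix is the order to which the determinant vanishes there.

Take $\Y$ to be the projection onto the first coordinate axis. Then $\Y[\q]$ is a generic point of $M_{1,H}$, and $\D\,\Y[\q]\in M_{1,G}$ by Lemma~\ref{lem:pieces}(ii). Hence $\D M_{1,H}\subseteq M_{1,G}$. When $d=2$, the reverse inclusion follows by exchanging $G$ and $H$. When $G$ is globally rigid, choose $\Y$ so that $\theta(\Y)$ is that same projection. Then $\Y$ has rank one, and the generic point $\theta(\Y)[\p]=\D\,\Y[\q]$ of $M_{1,G}$ lies in $\D M_{1,H}$. This proves \eqref{eq:M1}.

Let $\Delta$ be diagonal with $\Delta^2=\D$. By \eqref{eq:LtoM}, $L_{1,G}=\Delta L_{1,H}$. Comparing components, we can choose the signs of $\Delta$ so that $U_G=\Delta U_H$. Then $Z_H=\Delta Z_G$. The non-zero vectors of minimal support in a cycle space are the multiples of the signed cycles, whose non-zero entries are $\pm1$. So $G$ and $H$ have the same cycles, and $\Delta_e=\pm\Delta_f$ whenever a cycle contains both $e$ and $f$. As $G$ is $2$-connected, $\D$ is a scalar.\qed

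\section{Reflections of $L_{d,G}$}\label{sec:refl}

A \defn{reflection} is a linear involution whose fixed space is a hyperplane. It can be written as
\[
\sigma=\I-2vh^\top,\qquad\ip hv=1.
\]
A linear isomorphism pulls the coordinate flips of its target back to reflections. So the following theorem is the key to the paper.

\begin{theorem}\label{thm:refl}
Let $d\ge2$, and let $G$ be $\cR_d$-connected. The reflections that preserve $L_{d,G}$ are the coordinate flips and, when $d=2$, the Regge reflections.
\end{theorem}

We proceed in three steps: finiteness, a bound on the support, and a comparison of stresses. The first two also hold for $d=1$.

\subsection{Finiteness}

We need to exclude two kinds of identity among stresses. The tool is the classical projective invariance of statics (see~\cite{izm}).

\begin{lemma}\label{lem:ident}
Let $d\ge1$, and suppose that $\cR_d(G)$ has no bridges.
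\begin{enumerate}[(a)]
\item Let $e\ne f$ be edges and $\alpha,\beta$ constants. If $\alpha\omega_e+\beta\omega_f=0$ for every stress of every generic configuration, then $\alpha=\beta=0$.
\item Let $c\in\CC^E$. If $\sum_ec_e\omega_e\ip{\p_e}{\p_e}=0$ for every stress of every generic $\p$, then $c$ is constant on each component of $\cR_d(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be a stress of a generic $\p$. For $a\in\QQ^d$, put $\lambda_i:=1+\ip a{\p_i}$. The configuration $(\p_i/\lambda_i)_i$ is generic, as it is the image of $\p$ under a birational map defined over $\QQ$. It has the stress $(\lambda_i\lambda_j\omega_{ij})$, because
\[
\sum_j\omega_{ij}(\lambda_j\p_i-\lambda_i\p_j)=\Big(\sum_j\omega_{ij}(\lambda_j-\lambda_i)\Big)\p_i+\lambda_i\sum_j\omega_{ij}(\p_i-\p_j)=0.
\]
Since $\QQ^d$ is Zariski dense, the identities that we get from these stresses are identities of rational functions of $a$. The $\lambda_i$ are pairwise non-proportional polynomials of degree one in $a$.

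(a) Let $e=ij$ and $f=i'j'$, and choose $\omega$ with $\omega_e\omega_f\ne0$. We get $\alpha\omega_e\lambda_i\lambda_j+\beta\omega_f\lambda_{i'}\lambda_{j'}=0$. Unique factorization gives $\alpha=\beta=0$.

(b) Here we get
\[
\sum_{ij\in E}c_{ij}\omega_{ij}\Big(\frac{\lambda_j}{\lambda_i}\ip{\p_i}{\p_i}+\frac{\lambda_i}{\lambda_j}\ip{\p_j}{\p_j}-2\ip{\p_i}{\p_j}\Big)=0.
\]
The left side has no pole along $\lambda_i=0$, and $\ip{\p_i}{\p_i}\ne0$. So $\sum_jc_{ij}\omega_{ij}\lambda_j$ is a constant multiple of $\lambda_i$. Setting $a=0$ shows that the constant is $\sum_jc_{ij}\omega_{ij}$. The linear terms then give $\sum_jc_{ij}\omega_{ij}(\p_i-\p_j)=0$. So $(c_e\omega_e)_e$ is again a stress of $\p$. A stress supported on a given circuit is unique up to scale. Hence $c$ is constant on every circuit.
\end{proof}

\begin{proposition}\label{prop:lie}
Let $d\ge1$, and suppose that $\cR_d(G)$ has no bridges. The Lie algebra of $\Aut(L_{d,G})$ consists of the diagonal matrices that are constant on each component of $\cR_d(G)$. In particular, $\PP\Aut(L_{d,G})$ is finite when $G$ is $\cR_d$-connected.
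\end{proposition}

\begin{proof}
These matrices lie in the Lie algebra, by Theorem~\ref{thm:L}(a). Conversely, the Lie algebra is stable under conjugation by sign matrices, so it splits according to the characters of that group. It is therefore spanned by elements $\X$ of two kinds: diagonal matrices, and matrices whose only non-zero entries are among $\X_{ef}$ and $\X_{fe}$ for one pair $e\ne f$.

At a smooth point $\bl$, the vector $\X\bl$ is tangent to $L_{d,G}$. By Theorem~\ref{thm:L}(c), $\sum_e\omega_el_e(\X\bl)_e=0$ for every stress of every generic configuration. For diagonal $\X$, Lemma~\ref{lem:ident}(b) applies. For $\X$ of the second kind, the equation reads $(\X_{ef}\omega_e+\X_{fe}\omega_f)l_el_f=0$, so $\X=0$ by Lemma~\ref{lem:ident}(a). The last statement holds because an algebraic group has finitely many connected components.
\end{proof}

\subsection{The support of a reflection}

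\begin{lemma}\label{lem:support}
Let $d\ge1$, let $G$ be $\cR_d$-connected, and let $\sigma=\I-2vh^\top$ be a reflection preserving $L_{d,G}$. Then $v$ and $h$ have the same support $F$, and $|F|\le4$. If $|F|=4$, then $h_ev_e=1/4$ for all $e\in F$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lie}, the automorphisms with determinant $\pm1$ form a finite group. This group preserves a positive definite Hermitian form. The form is diagonal, because the group contains the sign matrices. The hyperplane $\ker h^\top$ is the orthogonal complement of $v$ for this form, so $h$ and $v$ have the same support.

Put $a_e:=4h_ev_e$, so that $\sum_{e\in F}a_e=4$. The map $\sigma\sigma_e$ has trace $N-4+a_e$. It has finite order and determinant one, and it fixes a subspace of codimension at most two. So its trace is also $N-2+\zeta+\zeta^{-1}$ for some root of unity $\zeta$. Hence
\[
a_e=2+\zeta+\zeta^{-1}.
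\]
For $e\in F$, this is a non-zero algebraic integer, and all of its Galois conjugates are positive.

Let $\gamma$ be an automorphism of a cyclotomic field containing all of the $a_e$. The positive numbers $\gamma(a_e)$, for $e\in F$, add up to $4$. The inequality of arithmetic and geometric means gives
\[
\prod_{e\in F}\gamma(a_e)\le(4/|F|)^{|F|}.
\]
The product of the left sides over all $\gamma$ is a norm, and so is a positive integer. Therefore $|F|\le4$. If $|F|=4$, equality holds for every $\gamma$, which forces $a_e=1$ for all $e\in F$.
\end{proof}

We call $F$ the \defn{support} of $\sigma$. A reflection whose support is one edge is a coordinate flip.

\subsection{Comparing stresses}

\begin{lemma}\label{lem:compare}
In the setting of Lemma~\ref{lem:support}, suppose that $d\ge2$ and $|F|\ge2$. Then $d=2$ and $|F|=4$.
\end{lemma}

\begin{proof}
Suppose instead that $d\ge3$ or $|F|\le3$. Let $\omega$ be any stress of a generic $\p$, and choose $\bl$ with $s(\bl)=m_G(\p)$. Both $\bl$ and $\bl':=\sigma\bl$ are generic points of $L_{d,G}$. So $s(\bl')=m_G(\p')$ for some generic $\p'$.

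The vector $t:=(\omega_el_e)_e$ is conormal at $\bl$, so $\sigma^\top t$ is conormal at $\bl'$. By Theorem~\ref{thm:L}(c), there is a stress $\omega'$ of $\p'$ such that
\begin{equation}\label{eq:transport}
l'_e=l_e-2\ip h\bl v_e,\qquad\omega'_el'_e=\omega_el_e-2\ip vt h_e.
\end{equation}
In particular, $\omega'_e=\omega_e$ for $e\notin F$.

Since $\omega$ is a stress of $\p$, the $d\times d$ matrix $\sum_e\omega_e\p_e{\p'_e}^\top$ is zero; the coefficient of each ${\p'_i}^\top$ is an equilibrium condition. Since $\omega'$ is a stress of $\p'$, the matrix $\sum_e\omega'_e\p_e{\p'_e}^\top$ is zero too. Let $J\subseteq F$ be the set of edges on which the two stresses differ. Subtracting gives
\[
\sum_{e\in J}(\omega_e-\omega'_e)\,\p_e{\p'_e}^\top=0.
\]
By Sylvester's rank inequality,
\[
\rank\{\p_e:e\in J\}+\rank\{\p'_e:e\in J\}\le|J|.
\]
Both configurations are generic, so each rank equals $\min(d,r)$, where $r$ is the size of a spanning forest of $J$. For $|J|=1,2,3,4$, the value of $r$ is at least $1,2,2,3$, respectively, since $G$ is simple. So $2\min(d,r)\le|J|$ forces $J=\emptyset$, or else $|J|=4$ and $d=2$. We excluded the second case, so $\omega'=\omega$.

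Now \eqref{eq:transport} gives $\ip h\bl\,\omega_ev_e=\ip vt\,h_e$ for all $e$. The sign changes of $\bl$ span $\CC^E$, so $L_{d,G}$ lies in no hyperplane, and $\ip h\bl\ne0$ by genericity. Hence
\[
(v_e/h_e)\,\omega_e=(v_f/h_f)\,\omega_f\qquad\text{for all }e,f\in F.
\]
This holds for every stress of every generic configuration, which contradicts Lemma~\ref{lem:ident}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refl}}

Let $\sigma$ be a reflection preserving $L_{d,G}$ that is not a coordinate flip. By Lemmas~\ref{lem:support} and~\ref{lem:compare}, we have $d=2$, $|F|=4$, and $h_e=1/(4v_e)$ on $F$.

Split $F$ into two pairs, in any way. Let $\pi$ be the permutation of $E$ that exchanges the two edges in each pair, and let $\bS$ negate one of the pairs. The automorphism $\tau:=\sigma\,\bS\sigma\bS$ fixes the coordinates outside $F$. Multiplying out gives
\[
(\tau\bl)_e=-\frac{v_e}{v_{\pi e}}\,l_{\pi e}\qquad(e\in F).
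\]
So $\tau$ is a generalized permutation, and some of its entries equal $1$ because $N\ge6$. By Theorem~\ref{thm:M} and \eqref{eq:LtoM}, $\pi$ is a cycle isomorphism and $v_e=\pm v_{\pi e}$. The pairing was arbitrary, so $v$ is a multiple of a vector $\eps$ with entries $\pm1$ on $F$. Thus $\sigma=\I-\frac12\eps\eps^\top$.

It remains to see that $F$ is a Regge cycle. As a cycle isomorphism, $\pi$ preserves the family of even subgraphs and the family of edge cuts. Each family is closed under symmetric difference. Neither has a member with exactly two edges, because $G$ is simple and $3$-edge-connected. But if an edge set $J$ meets $F$ in an odd number of edges, then $J\triangle\pi J$ has exactly two edges. So $F$ meets every even subgraph and every cut in an even number of edges. This makes $F$ both a cut and an even subgraph, and hence a Regge cycle.

Conversely, let $F$ be a Regge cycle with vertices $1,2,3,4$ in cyclic order. One side of the cut contains $1$ and $3$, and the other contains $2$ and $4$. It suffices to show that applying \eqref{eq:regge} to $F$ sends a generic point $\bl$ of $L_{2,G}$ into $L_{2,G}$.

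Write $s(\bl)=m_G(\p)$ with $\p$ generic. Together with square roots for the two diagonals, the four lengths on $F$ form a generic point of $L_{2,K_4}$. Its image under \eqref{eq:regge} is again a generic point of $L_{2,K_4}$, and so comes from four points $\p'_1,\dots,\p'_4\in\CC^2$. The squared diagonals are unchanged and non-zero. So there is an isometry of $\CC^2$ taking $(\p_1,\p_3)$ to $(\p'_1,\p'_3)$, and another taking $(\p_2,\p_4)$ to $(\p'_2,\p'_4)$. Apply each isometry to the whole of its side of the cut. The resulting configuration has the new squared lengths on $F$ and the old ones elsewhere.\qed

\section{Isomorphisms of $L_{d,G}$}\label{sec:iso}

We can now prove the theorems of the introduction. After a reduction to the $\cR_d$-connected case, we treat $d\ge3$, $d=2$ and $d=1$ in turn. Recall that Theorem~\ref{thm:main2}(c) was proved in Section~\ref{sec:M}.

\subsection{Reduction to connected matroids}

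\begin{proposition}\label{prop:reduce}
Let $G$ and $H$ be any graphs. Write
\[
L_{d,G}=\CC^B\times\prod_iL_{d,G_i},\qquad L_{d,H}=\CC^{B'}\times\prod_jL_{d,H_j}
\]
as in Theorem~\ref{thm:L}(a). A non-singular linear map $\A$ carries $L_{d,G}$ onto $L_{d,H}$ if and only if $\A\CC^B=\CC^{B'}$ and the induced map on the quotients is, after renumbering, a direct sum of linear isomorphisms $L_{d,G_i}\to L_{d,H_i}$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. For necessity, consider the vectors $w$ with $L_{d,G}+w=L_{d,G}$. They form a linear subspace, since $L_{d,G}$ is a cone. This subspace is stable under sign changes, so it is spanned by coordinate axes, and it contains $\CC^B$. If it contains the axis of $e$, then that axis lies in every tangent space. By Theorem~\ref{thm:L}(c), all stresses of a generic configuration then vanish on $e$, so $e\in B$. The subspace is therefore $\CC^B$, and $\A\CC^B=\CC^{B'}$.

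Passing to the quotients, we may assume that there are no bridges. Conjugation by $\A$ identifies the two Lie algebras of Proposition~\ref{prop:lie}. So $\A$ matches their common eigenspaces, which are the coordinate subspaces of the components. It then matches the projections of the two varieties to these subspaces.
\end{proof}

\subsection{Dimension $d\ge3$}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(a) for $d\ge3$]
For each edge $f$ of $H$, the reflection $\A^{-1}\sigma_f\A$ preserves $L_{d,G}$. By Theorem~\ref{thm:refl}, it is a coordinate flip. Its $(-1)$-eigenline is the preimage of the axis of $f$. So $\A^{-1}$ sends axes to axes, and $\A$ is a generalized permutation.
\end{proof}

\subsection{Dimension $d=2$}

Let $G$ be $\cR_2$-connected. Its \defn{roots} are the vectors $\pm2\e_f$, where $\e_f$ is a coordinate vector, together with the vectors $\eps$ of Definition~\ref{def:intro}. By Theorem~\ref{thm:refl}, the reflections preserving $L_{2,G}$ are the orthogonal reflections in the roots. Two distinct ones commute exactly when their roots are orthogonal. A \defn{frame} is a set of $N$ pairwise commuting reflections that preserve $L_{2,G}$. The coordinate flips form the \defn{standard frame}.

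\begin{lemma}\label{lem:frames}
Every frame is conjugate to the standard frame by a product of Regge reflections.
\end{lemma}

\begin{proof}
Suppose that a frame contains $\rho_\eps$, with support $F$. By orthogonality, each coordinate flip in the frame belongs to an edge outside $F$. Choose $f\in F$, and put $\eps':=\eps-2\eps_f\e_f$. Then $\ip\eps{\eps'}=2$, so $\rho_{\eps'}(\eps)=\eps-\eps'=2\eps_f\e_f$. Also, $\rho_{\eps'}$ fixes the axes outside $F$. So conjugating by $\rho_{\eps'}$ gives a frame with more coordinate flips, and we can repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(b)]
The first assertion is part of Theorem~\ref{thm:refl}. The reflections $\A^{-1}\sigma_f\A$, for $f\in E(H)$, form a frame. By Lemma~\ref{lem:frames}, there is a product $w$ of Regge reflections such that every $w\A^{-1}\sigma_f\A w^{-1}$ is a coordinate flip. So $\A w^{-1}$ is a generalized permutation.
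\end{proof}

To count frames, we need to know how Regge cycles can overlap.

\begin{lemma}\label{lem:disjoint}
If $G\ne K_4$, then distinct Regge cycles of $G$ have no common edge.
\end{lemma}

\begin{proof}
Suppose that $F\ne F'$ are Regge cycles with a common edge. A cycle meets a cut in an even number of edges, so they share exactly two. Then $F\cup F'$ is a copy of $K_{2,3}$ or of $K_4$. The two cuts divide $V$ into four classes, and the edges between different classes are exactly those of $F\cup F'$.

In the case of $K_{2,3}$, each vertex of degree two is the only vertex of $F\cup F'$ in its class. Such a class is joined to the rest of $G$ by two edges, contradicting $3$-edge-connectivity. In the case of $K_4$, the four vertices lie in different classes. If any class had a further vertex, $G$ would not be $2$-connected. So $G=K_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
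By Lemma~\ref{lem:frames}, $\PP\Aut(L_{2,G})$ acts transitively on frames. The stabilizer of the standard frame consists of the classes of generalized permutations. It has order $2^{N-1}a$, by Theorem~\ref{thm:main2}(c). So we only need to count frames.

Let $G\ne K_4$. By Lemma~\ref{lem:disjoint}, a frame consists of the flips of the edges on no Regge cycle, and four orthogonal root lines supported on each Regge cycle. The twelve root lines on a Regge cycle fall into three classes of four: the axes, the sign vectors with an even number of minus signs, and those with an odd number. Two distinct lines are orthogonal exactly when they are in the same class. So there are $3^k$ frames.

In $K_4$, all three $4$-cycles are cuts. Let $y_1,\dots,y_6$ be the orthogonal vectors $\e_f\pm\e_{\bar f}$, where $\{f,\bar f\}$ runs over the three pairs of opposite edges. The roots are the vectors $\pm y_i\pm y_j$ with $i\ne j$, which form a root system of type $D_6$. Frames correspond to the $15$ perfect matchings of six indices. As $a=24$, the group $\PP\Aut(L_{2,K_4})$ has order $32\cdot15\cdot24=11520$. This is also the order of its subgroup $W(D_6)/\{\pm\I\}$, so the two are equal.
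\end{proof}

\subsection{Dimension $d=1$}

Here the variety is a union of subspaces, and we argue with cycles and bonds (minimal non-empty cuts). A signed bond is a vector of $U_G$ with entries $\pm1$ on a bond and $0$ elsewhere. Signed bonds span $U_G$. We use two standard facts about a connected graph. Given two edges of a bond, some cycle meets the bond in exactly those edges. Given two edges of a cycle, some bond meets the cycle in exactly those edges.

\begin{lemma}\label{lem:bonds}
Let $G$ be $2$-connected. Let $\sigma=\I-2vh^\top$ be a reflection that preserves $L_{1,G}$, with $\sigma U_G\ne U_G$. Then $h$ is not orthogonal to $U_G$, and the non-zero values of $\ip hc$ on signed bonds $c$ are all equal up to sign.
\end{lemma}

\begin{proof}
Write $U:=U_G$. The proper subspace $U\cap\sigma U$ of $U$ contains $U\cap\ker h^\top$. So these two subspaces are equal, and $h$ is not orthogonal to $U$.

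We also have $\sigma U=\bS U$ for a sign matrix $\bS$. Let $J$ be the set of edges that $\bS$ negates. A vector $c\in U$ lies in $\bS U$ exactly when
\[
\beta(z,c):=\sum_{e\in J}z_ec_e
\]
vanishes for all $z\in Z_G$. Hence $\beta(z,c)=\alpha(z)\ip hc$ for some linear form $\alpha$.

Let $c$ and $c'$ be signed bonds on which $h$ is non-zero. Then $c\notin\bS U$, so its bond has an edge in $J$ and an edge outside $J$. A signed cycle $z$ that meets the bond in just these two edges has $\beta(z,c)=\pm1$. Therefore $\ip h{c'}/\ip hc=\pm\beta(z,c')$ is an integer. By symmetry its reciprocal is an integer too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(a) for $d=1$]
As before, it is enough to show that each $\sigma:=\A^{-1}\sigma_f\A$ is a coordinate flip. The edge $f$ lies on a cycle of $H$, so $\sigma_f$ maps no component of $L_{1,H}$ to itself. Hence $\sigma$ maps no component of $L_{1,G}$ to itself, and Lemma~\ref{lem:bonds} applies to $\bS\sigma\bS$ for every sign matrix $\bS$. So its conclusion holds for every vector $\bS h$. Let $F$ be the support of $\sigma$, and suppose that $|F|\ge2$.

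Assume first that some vertex meets exactly one edge $e$ of $F$. The edges at that vertex form a bond. So every $\bS h$ takes only the values $0$ and $\pm h_e$ on signed bonds. Take a bond containing $e$ and a second edge of $F$. Choose the signs so that the edges other than $e$ contribute a non-zero amount $b$ to its value. Then $b+h_e$ and $b-h_e$ both lie in $\{0,\pm h_e\}$. This forces $b=0$, a contradiction.

Otherwise $F$ is a cycle, because $|F|\le4$ by Lemma~\ref{lem:support}. Orient it cyclically. The difference of any two entries of $\bS h$ on $F$ is then the value of $\bS h$ on a signed bond. Three distinct numbers cannot have all their differences equal up to sign, so these entries take at most two values. They cannot all be equal, since $\bS h\notin Z_G$. But if the $h_e$, for $e\in F$, all agree up to sign, then some $\bS$ makes them all equal. If they do not, then some $\bS$ produces three distinct values, as $|F|\ge3$. This contradiction shows that $|F|=1$.
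\end{proof}

\subsection{Globally rigid graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}(a), $G$ is $\cR_d$-connected. By Proposition~\ref{prop:reduce}, so is $H$. Unless it is $K_3$, the graph $G$ is $3$-connected.

Suppose that $d=2$ and that $G$ has a Regge cycle. If one side of the cut had a third vertex, the two cycle vertices on that side would separate $G$. So $G$ has four vertices and equals $K_4$, which we excluded. Thus $G$ has no Regge cycle.

Theorem~\ref{thm:main2} now shows, for every $d$, that the map is a scalar multiple of a signed cycle isomorphism. That bijection is induced by a graph isomorphism, by Theorem~\ref{thm:known}(c), or trivially when $G=K_3$.
\end{proof}

\appendix

\section{Algebraic Geometry Preliminaries}\label{sec:ag}

Each argument above involves finitely many constant matrices and vectors, such as $\A$, $\D$, $v$ and $h$. We fix a countable algebraically closed subfield $\Bbbk\subset\CC$ containing their entries. A point of an irreducible variety defined over $\Bbbk$ is \defn{generic} if it lies on no proper subvariety defined over $\Bbbk$. We use the following standard facts (compare~\cite[Appendix A]{GTT}).

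Generic points are smooth, and they are dense in the standard topology. A matrix of rational functions over $\Bbbk$ has constant rank near a generic point. A dominant morphism over $\Bbbk$ between irreducible varieties maps the set of generic points onto the set of generic points, and is a submersion at each of them. If the morphism is finite, as $s:L_{d,G}\to M_{d,G}$ is, then every preimage of a generic point is generic.

The linear automorphisms of a variety $X\subseteq\CC^N$ form a Zariski closed subgroup of $\mathrm{GL}_N(\CC)$. If $\X$ is in the Lie algebra of this group, then $\exp(t\X)$ preserves $X$ for all $t$. So $\X x$ is tangent to $X$ at each smooth point $x$.

\section{Unlabeled Path Lengths}\label{sec:paths}

For a real configuration $\p$, let $l_G(\p)$ be its vector of Euclidean edge lengths. The lengths of $N$ paths or loops in $G$ form a vector $\A\,l_G(\p)$, where $\A$ is an integer matrix. The next theorem says that, when $\A$ is non-singular, these numbers determine a generic $\p$ up to similarity even if $\A$ and $G$ are unknown. The reconstruction results of~\cite{tri} allow more general collections of measurements, but require that they permit trilateration.

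\begin{theorem}
Let $d\ge2$, let $G$ be as in Theorem~\ref{thm:main}, and let $\p$ be a real configuration of $G$ with algebraically independent coordinates. Let $H$ be a graph with $N$ edges and at most $n$ vertices, and let $\q$ be any configuration of $H$ in $\RR^d$. Suppose that
\[
\A\,l_G(\p)=\B\,l_H(\q)
\]
for non-singular rational $N\times N$ matrices $\A$ and $\B$. Then there is a graph isomorphism $G\to H$ under which $\q$ is congruent to a positive rational multiple of $\p$.
\end{theorem}

\begin{proof}
Take $\Bbbk=\overline\QQ$. The point $l_G(\p)$ is generic in $L_{d,G}$, so $\B^{-1}\A\,L_{d,G}\subseteq L_{d,H}$. Both varieties are irreducible, and $\dim L_{d,H}\le dn-C=\dim L_{d,G}$. So they are equal. By Theorem~\ref{thm:main}, $\B^{-1}\A=c\,\bS\bP$, where $c>0$ is rational, $\bS$ is a sign matrix, and $\bP$ is induced by a graph isomorphism. Lengths are non-negative, so $l_H(\q)=c\,\bP\,l_G(\p)$. Global rigidity finishes the proof.
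\end{proof}

\end{document}
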